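\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm}
\usepackage{mathtools}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{proposition}[theorem]{\textbf{Proposition}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}
\newtheorem{lemma}[theorem]{\textbf{Lemma}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sva}{\mathrm{a}}
\newcommand{\svb}{\mathrm{b}}
\newcommand{\svc}{\mathrm{c}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}

\title{The Free Fermionic Cauchy Identity from Cauchy's Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Naprienko's Cauchy identity
\[
  \sum_{\lambda}s_{\lambda;a,b}(x/y)\,\widehat{s}_{\lambda;a,b}(z/w)
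  =\prod_{i,j}\frac{1+y_iz_j}{1-x_iz_j}\,\frac{1+x_iw_j}{1-y_iw_j}
\]
for the free fermionic Schur functions. Starting from the vertex weights, we
write these functions as the minors of one explicit matrix. The Cauchy--Binet
formula then turns the sum into a Cauchy determinant.

The proof uses only finite matrices, and needs neither the Yang--Baxter equation
nor vertex operators. It evaluates the sum over the partitions in any rectangle
exactly, which gives the formal, terminating, and analytic forms of the identity
together.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The \emph{Schur functions} satisfy the Cauchy identity
$\sum_\lambda s_\lambda(x)s_\lambda(z)=\prod_{i,j}(1-x_iz_j)^{-1}$. Its classical
proof has three steps. One writes the Schur functions in terms of minors, adds
the products of minors by the Cauchy--Binet formula and a geometric series, and
recognizes Cauchy's determinant. The \emph{supersymmetric Schur functions}
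$s_\lambda(x/y)$ satisfy a version of the identity with four sets of variables
\cite{BR87}.

The \emph{free fermionic Schur functions} $s_{\lambda;a,b}(x/y)$ were defined by
Naprienko \cite{Nap24} as partition functions of a six vertex model. They depend
on two sequences of parameters $a=(a_k)_{k\in\Z}$ and $b=(b_k)_{k\in\Z}$, and the
supersymmetric, factorial, and dual Schur functions are among their special
cases. Put $a'=(-a_{1-k})_{k\in\Z}$ and
$\widehat s_{\lambda;a,b}(z/w)=s_{\lambda';b',a'}(w/z)$. The main theorem of
\cite{Nap24} is the identity
\begin{equation}\label{eq:cauchy}
  \sum_{\lambda}s_{\lambda;a,b}(x/y)\,\widehat{s}_{\lambda;a,b}(z/w)
  =\prod_{i=1}^n\prod_{j=1}^m
  \frac{1+y_iz_j}{1-x_iz_j}\,\frac{1+x_iw_j}{1-y_iw_j},
\end{equation}
where $x,y$ have $n$ entries each and $z,w$ have $m$ entries each.

In this paper, we show that the three classical steps also prove
\eqref{eq:cauchy}:
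\begin{enumerate}
  \item The function $s_{\lambda;a,b}(x/y)$ is a minor of $G^\tr C^{-1}F$, where
  $C$ is a Cauchy matrix and the entries of $F$ and $G$ are shifted powers
  (Proposition~\ref{prop:det}).
  \item The sum over the partitions in a rectangle is therefore a determinant of
  size $n+m$, up to normalization. The parameters $a,b$ enter it only through
  the remainders of two geometric progressions (Proposition~\ref{prop:bounded}).
  \item Without the remainders, it is Cauchy's determinant
  (Theorem~\ref{thm:cauchy}).
\end{enumerate}
Only the first step concerns the lattice model. Its main point is that the rule
for moving one path through a vertex can be written as an equality
\eqref{eq:local} of two linear polynomials, and that this equality telescopes
down a column.

Two other methods have been used for identities of this kind. The proof in
\cite{Nap24}, like that of the earlier Cauchy identities of Aggarwal, Borodin,
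Petrov, and Wheeler \cite[Section~3.4]{ABPW23}, rests on a Yang--Baxter equation.
It requires finding an $R$-matrix, verifying an identity of $8\times8$ matrices,
combining the resulting relations among eight row operators, and removing the
unwanted terms in a limit of infinitely many columns. Bump, Hardt, and Scrimshaw
\cite[Theorem~5.27]{BHS24} construct a deformed boson-fermion correspondence,
under an analytic assumption that they remove in \cite{BHS25} when one sequence
of parameters vanishes. They then identify its half vertex operators with the
row operators \cite[Section~6]{BHS24}. Both methods prove a commutation relation
for operators on an infinite-dimensional space, that is, the skew Cauchy
identity, and specialize it. We prove \eqref{eq:cauchy} directly, and recover the
skew identity for formal power series as a corollary.

Several of our ingredients are known, and we include their short proofs so that
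no result of the papers above is assumed. Lemma~\ref{lem:geometric} is from
\cite{Nap24}, and its telescoping proof is from \cite[Lemma~2.1]{BHS24}.
Lemma~\ref{lem:lgv} is the Lindstr\"om--Gessel--Viennot (LGV) lemma
\cite{L73,GV85} in the form of \cite[Appendix~A]{Nap24}. A Giambelli formula for
$s_{\lambda;a,b}$ and the duality in Remark~\ref{rem:dual} also appear in
\cite{Nap24}. For $a=b=0$, Proposition~\ref{prop:det} is the determinant formula
of Moens and Van der Jeugt \cite{MV03} for two alphabets of equal size. Its
closest relative with parameters is the Sergeev--Pragacz type formula of
\cite{ABPW23}, which is proved there by the algebraic Bethe ansatz.

\section{Preliminaries}

Until Theorem~\ref{thm:cauchy}, all variables and parameters are independent
indeterminates, and we compute with rational functions in them. The rows and
columns of a minor are always taken in increasing order.

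Fix $M,N\ge1$. We write $\lambda\subseteq(M^N)$ if the partition $\lambda$ has at
most $N$ parts, each at most $M$. For such $\lambda$, with conjugate $\lambda'$
and with $d$ diagonal boxes, put
\[
  P=\{\lambda_i-i+1: 1\le i\le d\},\qquad Q=\{\lambda'_i-i+1:1\le i\le d\}.
\]
These are the Frobenius coordinates increased by one. Thus
$\lambda\mapsto(P,Q)$ is a bijection onto the pairs of subsets
$P\subseteq\{1,\dots,M\}$, $Q\subseteq\{1,\dots,N\}$ of equal size, and
conjugation exchanges $P$ and $Q$. The set
$\alpha(\lambda)=\{\lambda_i-i+1:1\le i\le N\}$ has complement
$\{j-\lambda'_j:1\le j\le M\}$ in $\{1-N,\dots,M\}$ by \cite[I, (1.7)]{Mac95}.
Hence
\begin{equation}\label{eq:maya}
  \alpha(\lambda)=\bigl(\{1-N,\dots,0\}\setminus\{1-q:q\in Q\}\bigr)\cup P.
\end{equation}

For lists $u,v$ of equal length, let $C(u,v)$ be the matrix with entries
$1/(u_i+v_j)$. Cauchy's determinant (see \cite[I.4, Example~6]{Mac95}) is
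\begin{equation}\label{eq:cauchydet}
  \det C(u,v)=\frac{\prod_{i<j}(u_i-u_j)(v_i-v_j)}{\prod_{i,j}(u_i+v_j)}.
\end{equation}

For $p\ge1$, the role of the power $t^{p-1}$ is played by
\[
  f_p(t;a,b)=\frac{(t-a_1)\cdots(t-a_{p-1})}{(1-b_1t)\cdots(1-b_pt)},\qquad
  g_p(t;a,b)=(1-a_pb_p)\,f_p(t;a,b).
\]
For $x=(x_1,\dots,x_n)$, let $F_M(x;a,b)$ and $G_M(x;a,b)$ be the $n\times M$
matrices with entries $f_p(x_i;a,b)$ and $g_p(x_i;a,b)$.

\begin{lemma}[Geometric progression]\label{lem:geometric}
For single variables $x,z$,
\[
  (1-xz)\sum_{p=1}^M f_p(x;a,b)\,g_p(z;b,a)
  =1-\prod_{k=1}^M\frac{(x-a_k)(z-b_k)}{(1-b_kx)(1-a_kz)}.
\]
\end{lemma}
\begin{proof}
The sum telescopes, because
\[
  (1-xz)(1-a_pb_p)=(1-b_px)(1-a_pz)-(x-a_p)(z-b_p).\qedhere
\]
\end{proof}

\section{The six vertex model}

Take a grid with rows $1,\dots,n$ from top to bottom and columns $1-N,\dots,M$
from left to right. A \emph{state} marks each edge as occupied or empty, so that
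every vertex has one of the six types below. The vertex in row $i$ and column $k$
has the listed weight with $(x,y,a,b)=(x_i,y_i,a_k,b_k)$.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccccc}
  type & $\sva_1$ & $\sva_2$ & $\svb_1$ & $\svb_2$ & $\svc_1$ & $\svc_2$\\
  occupied edges & none & all & top, bottom & left, right & top, right
    & left, bottom\\ \hline
  weight & $1-bx$ & $y+a$ & $1+by$ & $x-a$ & $1-ab$ & $x+y$
\end{tabular}
\end{center}
For $\lambda\subseteq(M^N)$, consider the states whose occupied boundary edges
are the top edges of the columns $\alpha(\emptyset)=\{1-N,\dots,0\}$ and the
bottom edges of the columns $\alpha(\lambda)$. The \emph{partition function}
$Z_\lambda$ is the sum, over these states, of the product of all vertex weights.

\subsection{Partition functions as minors}

Fix a column $\kappa\le0$. Put the value $1$ on its top boundary edge, and $0$ on
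all other top and left boundary edges. Give values to the remaining edges by the
following rule. If $\ell,\tau,\beta,r$ are the values on the left, top, bottom,
and right edges of a vertex, then
\begin{equation}\label{eq:rule}
  (\beta,\ r)=(\ell,\ \tau)\,T,\qquad
  T=\frac1{1-bx}\begin{pmatrix}x+y&x-a\\1+by&1-ab\end{pmatrix}.
\end{equation}
The value of an edge is thus a weighted count of the single paths that reach it
from the top of column $\kappa$. Let $H_{\kappa,k}$ be the value on the bottom
boundary edge of column $k$. This defines an $N\times(N+M)$ matrix $H$. Let
$H_\lambda$ be its square submatrix on the columns $\alpha(\lambda)$.

\begin{lemma}[LGV lemma]\label{lem:lgv}
We have $Z_\lambda=\det H_\lambda\cdot\prod_{i,k}(1-b_kx_i)$.
\end{lemma}
\begin{proof}
Divide the weights of each vertex by $1-bx$. Since $\det T=(y+a)/(1-bx)$, the six
weights become the six minors of $T$, including the empty one. The occupied edges
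among (left, top) select the rows, and those among (bottom, right) select the
columns.

Sweep a staircase line across the grid, one vertex at a time, from the left and
top boundary to the bottom and right boundary. List the edges that it crosses
from southwest to northeast. Each step replaces two consecutive edges (left, top)
by (bottom, right), so its weight is the minor of the block diagonal matrix
$I\oplus T\oplus I$ on the occupied edges before and after the step. By the
Cauchy--Binet formula, the sum over all states is the minor of the product of
these matrices on the occupied boundary edges. This product carries out the rule
\eqref{eq:rule}, so the minor is $\det H_\lambda$.
\end{proof}

\subsection{The model with one path}

We now express the right part of $H$ through its left part. Define the
$N\times M$ matrix
\begin{equation}\label{eq:S}
  S=G_N(y;a',b')^\tr\,C(x,y)^{-1}\,F_M(x;a,b).
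\end{equation}

\begin{lemma}\label{lem:onepath}
For $1-N\le\kappa\le0$ and $1\le p\le M$, we have
\[
  H_{\kappa,p}=\sum_{q=1}^N(-1)^{q-1}H_{\kappa,1-q}\,S_{q,p}.
\]
\end{lemma}
\begin{proof}
At every vertex,
\begin{equation}\label{eq:local}
  \frac{(1-bt)\,r-(t-a)\,\ell}{1-ab}=\frac{(t+y)\,\tau-(t-x)\,\beta}{x+y}.
\end{equation}
Indeed, both sides are linear in $t$, and by \eqref{eq:rule} both equal $\tau$ at
$t=x$ and $-\ell/b$ at $t=1/b$.

Let $r_{i,k}$ be the value to the right of the vertex in row $i$ and column $k$,
with $r_{i,-N}=0$ on the left boundary. Put
\[
  \pi_i(t)=\prod_{j=i+1}^n\frac{t+y_j}{t-x_j},\qquad
  \rho_k(t)=\sum_{i=1}^n r_{i,k}\,\frac{x_i+y_i}{t-x_i}\,\pi_i(t)
  =\sum_{i=1}^n\frac{c_{i,k}}{t-x_i},
\]
where the last sum is the partial fraction expansion. Multiply \eqref{eq:local}
in row $i$ by $(x_i+y_i)\pi_i(t)/(t-x_i)$. Its right side becomes
$\pi_{i-1}(t)\tau-\pi_i(t)\beta$, which telescopes when we sum down column $k$.
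We get
\begin{equation}\label{eq:column}
  (1-b_kt)\rho_k(t)-(t-a_k)\rho_{k-1}(t)
  =(1-a_kb_k)\bigl(\delta_{\kappa,k}\,\pi_0(t)-H_{\kappa,k}\bigr).
\end{equation}

For $k\ge1$ we have $\delta_{\kappa,k}=0$. The residue of \eqref{eq:column} at
$t=x_i$ and its value at $t=1/b_k$ give
\[
  c_{i,k}=\frac{x_i-a_k}{1-b_kx_i}\,c_{i,k-1},\qquad
  H_{\kappa,k}=\sum_{i=1}^n\frac{c_{i,k-1}}{1-b_kx_i}.
\]
Therefore
\begin{equation}\label{eq:right}
  H_{\kappa,p}=\sum_{i=1}^n c_{i,0}\,f_p(x_i;a,b).
\end{equation}

For $k\le0$ we put $t=-y_j$, which is a zero of $\pi_0$, and obtain
\[
  (1+b_ky_j)\rho_k(-y_j)=-(y_j+a_k)\rho_{k-1}(-y_j)-(1-a_kb_k)H_{\kappa,k}.
\]
Starting from $\rho_{-N}=0$, this recursion gives
\begin{equation}\label{eq:left}
  \sum_{i=1}^n\frac{c_{i,0}}{x_i+y_j}=-\rho_0(-y_j)
  =\sum_{q=1}^N(-1)^{q-1}H_{\kappa,1-q}\,g_q(y_j;a',b').
\end{equation}
This is a linear system for $c_{1,0},\dots,c_{n,0}$ with matrix $C(x,y)$. Solving
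it and substituting into \eqref{eq:right} proves the lemma.
\end{proof}

\section{Schur functions}

\subsection{Definition and determinant formula}

For $\lambda=\emptyset$ there is only one state, in which all paths are vertical,
so $Z_\emptyset=\prod_i\prod_{k\le0}(1+b_ky_i)\prod_{k\ge1}(1-b_kx_i)$. This is
the factor by which the row operators are normalized in \cite{Nap24}. The free
fermionic Schur functions and their duals are thus
\[
  s_{\lambda;a,b}(x/y)=Z_\lambda/Z_\emptyset,\qquad
  \widehat s_{\lambda;a,b}(z/w)=s_{\lambda';b',a'}(w/z).
\]
The ratio does not depend on the rectangle $(M^N)$ containing $\lambda$, because
an extra column has the same configuration in every state.

\begin{proposition}[Determinant formula]\label{prop:det}
If $\lambda\subseteq(M^N)$ corresponds to $(P,Q)$, then
\[
  s_{\lambda;a,b}(x/y)=\det(S_{q,p})_{q\in Q,\,p\in P}.
\]
\end{proposition}
\begin{proof}
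Lemma~\ref{lem:onepath} says that $H=H_\emptyset\cdot(I\mid\widetilde S)$, where
$\widetilde S_{1-q,p}=(-1)^{q-1}S_{q,p}$. So by Lemma~\ref{lem:lgv},
$Z_\lambda/Z_\emptyset$ is the minor of $(I\mid\widetilde S)$ on the columns
\eqref{eq:maya}. Move the rows $1-q$ with $q\in Q$ to the bottom, in increasing
order of $q$. The row $1-q$ passes $q-1$ rows, which cancels its sign
$(-1)^{q-1}$. The result is block triangular, and its diagonal blocks are an
identity matrix and $(S_{q,p})_{q\in Q,\,p\in P}$.
\end{proof}

\begin{remark}[Dual model]\label{rem:dual}
Permuting the $x_i$, or the $y_j$, does not change \eqref{eq:S}. Hence
$s_{\lambda;a,b}(x/y)$ is symmetric in $x$ and in $y$.

In \cite{Nap24}, $\widehat s_{\lambda;a,b}(z/w)$ is also defined as the
normalized partition function of a dual model, with $\alpha(\lambda)$ on the top
and $\alpha(\emptyset)$ on the bottom. Its vertex types are
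$\sva_1,\sva_2,\svb_1,\svb_2$, (top, left), and (right, bottom), with weights
$1-az$, $w+b$, $1+aw$, $z-b$, $1-ab$, and $z+w$. To see that the definitions
agree, exchange occupied and empty on the vertical edges and turn the grid by
$180^\circ$, sending column $k$ to $1-k$. The six types become
$\svb_1,\svb_2,\sva_1,\sva_2,\svc_1,\svc_2$, with the weights of our table at
$(w,z,-b,-a)$. The top and bottom boundaries become $\alpha(\emptyset)$ and
$\alpha(\lambda')$. We obtain $s_{\lambda';b',a'}(w/z)$ with the variables in
reverse order, and the order does not matter.
\end{remark}

\subsection{Cauchy identity and corollaries}

Let $\Pi$ be the right side of \eqref{eq:cauchy}, and let $\Sigma_{M,N}$ be the
sum on its left side restricted to $\lambda\subseteq(M^N)$. For $1\le i\le n$ and
$1\le j\le m$, define the \emph{remainders}
\begin{equation}\label{eq:remainders}
  \eps^+_{ij}(M)=\prod_{k=1}^M\frac{(x_i-a_k)(z_j-b_k)}{(1-b_kx_i)(1-a_kz_j)},
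  \qquad
  \eps^-_{ij}(N)=\prod_{k=1-N}^0\frac{(y_i+a_k)(w_j+b_k)}{(1+b_ky_i)(1+a_kw_j)}.
\end{equation}

\begin{proposition}[Bounded Cauchy identity]\label{prop:bounded}
Let $C=C(x,y)$ and $D=C(w,z)$. Then
\begin{equation}\label{eq:bounded}
  \Sigma_{M,N}=\frac{1}{\det C\,\det D}\,
  \det\begin{pmatrix}C&K\\-L&D\end{pmatrix},\qquad
  K_{ij}=\frac{1-\eps^+_{ij}(M)}{1-x_iz_j},\quad
  L_{ji}=\frac{1-\eps^-_{ij}(N)}{1-y_iw_j}.
\end{equation}
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:det} for $\lambda'$, the function
$\widehat s_{\lambda;a,b}(z/w)$ is the minor on the rows $P$ and columns $Q$ of
$\widehat S=G_M(z;b,a)^\tr D^{-1}F_N(w;b',a')$. By Lemma~\ref{lem:geometric},
\[
  F_M(x;a,b)\,G_M(z;b,a)^\tr=K,\qquad F_N(w;b',a')\,G_N(y;a',b')^\tr=L.
\]
The Cauchy--Binet formula and the identity $\det(I+AB)=\det(I+BA)$ now give
\[
  \Sigma_{M,N}=\sum_{|P|=|Q|}\det S_{Q,P}\,\det\widehat S_{P,Q}
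  =\det(I+S\widehat S)=\det(I+C^{-1}KD^{-1}L).
\]
The block determinant in \eqref{eq:bounded} equals
$\det D\cdot\det(C+KD^{-1}L)$, so this is the claim.
\end{proof}

We state the main theorem in each of the three senses proposed for the infinite
sum in \cite[Section~4.1]{Nap24}. Let $\Delta$ be the product of the four
Vandermonde determinants in $x$, $y$, $z$, and $w$. Whenever the variables and
parameters are given values, we assume that no denominator in \eqref{eq:cauchy}
or \eqref{eq:remainders} vanishes. The functions $s_{\lambda;a,b}$ and
$\widehat s_{\lambda;a,b}$ have no other denominators.

\begin{theorem}[Cauchy identity]\label{thm:cauchy}
For all $n,m\ge1$, the identity \eqref{eq:cauchy} holds in the following senses.
\begin{enumerate}
  \item \emph{Formal.} It is an identity of power series in $x,y,z,w,a,b$.
  \item \emph{Terminating.} For values in a field with $\Delta\neq0$, we have
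  $\Sigma_{M,N}=\Pi$ as soon as all $\eps^+_{ij}(M)$ and $\eps^-_{ij}(N)$ vanish.
  \item \emph{Analytic.} For complex values with $\Delta\ne0$, we have
  $\Sigma_{M,N}\to\Pi$ as $M,N\to\infty$ if all remainders tend to zero. The
  condition $\Delta\neq0$ is not needed if the remainders are defined and tend to
  zero uniformly in a neighborhood of $(x,y,z,w)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Replace all remainders in \eqref{eq:bounded} by zero. For each $j$, multiply row
$n+j$ of the block matrix by $w_j$ and column $n+j$ by $-z_j$. This does not
change the quotient of its determinant by those of its two diagonal blocks. The
matrix becomes $C(u,v)$ with
\[
  u=(x_1,\dots,x_n,-w_1^{-1},\dots,-w_m^{-1}),\qquad
  v=(y_1,\dots,y_n,-z_1^{-1},\dots,-z_m^{-1}).
\]
By \eqref{eq:cauchydet}, the quotient consists of the factors with one index from
each block. It is
\[
  \prod_{i,j}\frac{(x_i+w_j^{-1})(y_i+z_j^{-1})}{(x_i-z_j^{-1})(y_i-w_j^{-1})}
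  =\Pi.
\]

It remains to justify dropping the remainders. By \eqref{eq:cauchydet},
$\Delta\Sigma_{M,N}$ is the block determinant times
$\prod_{i,j}(x_i+y_j)\prod_{i,j}(w_i+z_j)$, and these factors clear the
denominators coming from $C$ and $D$. Hence
\begin{equation}\label{eq:error}
  \Delta\cdot(\Sigma_{M,N}-\Pi)=\Phi\bigl(\eps^+(M),\eps^-(N)\bigr),
\end{equation}
where $\Phi$ is a polynomial without constant term that does not depend on $M,N$.
Its coefficients are integer polynomials in $x,y,z,w$, $(1-x_iz_j)^{-1}$, and
$(1-y_iw_j)^{-1}$. This proves (2), and it proves (3) when $\Delta\ne0$. For the
rest of (3), take a small torus centered at $(x,y,z,w)$ with pairwise different
radii. There $\Delta$ has no zeros, so $\Sigma_{M,N}\to\Pi$ uniformly on the
torus, and hence at its center by the mean value property.

For (1), note that a state for $Z_\lambda$ has $|\lambda|$ occupied horizontal
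edges. Each is the left edge of a vertex of weight $y+a$, $x-a$, or $x+y$. So
$s_{\lambda;a,b}$ has no terms of total degree below $|\lambda|$, and the sum in
\eqref{eq:cauchy} converges formally. By \eqref{eq:error}, $\Sigma_{M,N}-\Pi$ has
no terms of degree below $2\min(M,N)-\deg\Delta$, so the sum is $\Pi$.
\end{proof}

\begin{example}
For $n=m=1$, formula \eqref{eq:bounded} reads
\[
  \Sigma_{M,N}=1+\frac{(x+y)(z+w)}{(1-xz)(1-yw)}
  \bigl(1-\eps^+(M)\bigr)\bigl(1-\eps^-(N)\bigr).
\]
So both remainders have to be controlled. (The vanishing conditions printed in
\cite[Section~4.1]{Nap24} have other factors in $z$ and $w$. This example shows
that they should be those of \eqref{eq:remainders}, which agree with the analytic
remark there.)

Some condition is also needed in (2) and (3) when $\Delta=0$. Let $n=2$, $m=1$,
$a_1=x_1=x_2=1$, $z_1=2$, and let all other values be zero. Then all remainders
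vanish, but the term of $\lambda=(p)$ is $-2^p$ for every $p\ge2$.
\end{example}

The skew identity follows from Theorem~\ref{thm:cauchy} by a standard argument;
compare \cite[I.5, Example~26]{Mac95}. Define $s_{\lambda/\mu;a,b}$ by putting
$\alpha(\mu)$ on the top boundary and again dividing by $Z_\emptyset$, and let
$\widehat s_{\lambda/\mu;a,b}(z/w)=s_{\lambda'/\mu';b',a'}(w/z)$. We omit $a,b$
and write $\mathbf x=(x/y)$, $\mathbf z=(z/w)$, and
$\Pi=\Pi(\mathbf x,\mathbf z)$.

\begin{corollary}[Skew Cauchy identity]
As formal power series,
\[
  \sum_\lambda s_{\lambda/\mu}(\mathbf x)\,\widehat s_{\lambda/\nu}(\mathbf z)
  =\Pi(\mathbf x,\mathbf z)\sum_\sigma
  \widehat s_{\mu/\sigma}(\mathbf z)\,s_{\nu/\sigma}(\mathbf x).
\]
\end{corollary}
\begin{proof}
Let $\mathbf u,\mathbf v$ be two more pairs of lists, of arbitrary length.
Cutting the grid between two rows gives
$s_\lambda(\mathbf u,\mathbf x)=\sum_\mu s_\mu(\mathbf u)s_{\lambda/\mu}(\mathbf x)$.
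Moreover, if the series $c_\mu$ do not involve $\mathbf u$ and
$\sum_\mu c_\mu s_\mu(\mathbf u)=0$ for all lengths, then all $c_\mu$ vanish.
Otherwise the terms of least degree in $a,b$ would give a nontrivial relation
among the $s_{\mu;0,0}(u/0)$. These are the ordinary Schur polynomials, since row
$i$ then adds a horizontal strip with weight $u_i$ per box. The same two facts
hold for $\widehat s$.

Apply Theorem~\ref{thm:cauchy} to $\mathbf u$ and $(\mathbf v,\mathbf z)$, and
then to $(\mathbf u,\mathbf x)$ and $\mathbf v$. Comparing coefficients gives
\[
  \sum_\mu s_\mu(\mathbf u)\,\widehat s_{\mu/\sigma}(\mathbf z)
  =\Pi(\mathbf u,\mathbf z)\,s_\sigma(\mathbf u),\qquad
  \sum_\nu s_{\nu/\sigma}(\mathbf x)\,\widehat s_\nu(\mathbf v)
  =\Pi(\mathbf x,\mathbf v)\,\widehat s_\sigma(\mathbf v).
\]
Now multiply either side of the claim by
$s_\mu(\mathbf u)\widehat s_\nu(\mathbf v)$ and sum over $\mu,\nu$. Both sides
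give $\Pi(\mathbf x,\mathbf z)\Pi(\mathbf u,\mathbf z)\Pi(\mathbf x,\mathbf v)
\Pi(\mathbf u,\mathbf v)$, so they are equal.
\end{proof}

\end{document}
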